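\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DPic}{\mathcal{D}Pic}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\HHH}{\operatorname{HH}}
\newcommand{\cD}{\mathcal{D}}
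\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\tL}{\widetilde{\Lambda}}

\title[Derived Picard groups of cotangent bundles]{Derived Picard groups of cotangent bundles and derived rigidity of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the derived Picard group of the wrapped Fukaya category of $T^{\ast}M$, over a field $\Bbbk$ of characteristic zero, for compact aspherical manifolds $M$ whose fundamental group $G$ lies in a large class. The class contains all finitely generated subgroups of right-angled Artin groups and all finitely generated torsion-free nilpotent groups. The answer is $\mathbb{Z} \times (\HH^1(M,\Bbbk^{\times}) \rtimes \Out(G))$. It applies to closed oriented surfaces of positive genus, to nilmanifolds and to a finite cover of every closed hyperbolic $3$-manifold. Without asphericity, we show that every autoequivalence fixes the cotangent fibre up to shift and that the category determines $G$. On the algebraic side we obtain a derived version of Higman's theorem: every two-sided tilting complex between $\Bbbk G$ and an arbitrary group algebra is given by a shift, a character and an isomorphism of groups.
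\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent A symmetry group has an infinitesimal part, which is governed by a Lie algebra, and a discrete part, about which the Lie algebra says nothing. For the derived Picard group $\DPic(A)$ of an algebra, Keller \cite{KellerPicard} identified the Lie algebra with Hochschild cohomology. Opper \cite{Opper} developed an integration map for $A_\infty$-categories in characteristic zero, defined on a subspace $\HHH^1_+$ of the first Hochschild cohomology. Its values fix the chosen generator. To compute a derived Picard group one must also find out where else an autoequivalence can send the generator, and this usually requires a classification of objects. For Fukaya categories of surfaces, where objects are described by curves, such computations were carried out by Auroux--Smith \cite{AurouxSmith}, Wu--Zhang \cite{WuZhang} and Opper \cite{OpperGentle}.

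This paper treats the other main example of \cite{Opper}, the wrapped Fukaya category $\cW(T^{\ast}M)$ of the cotangent bundle of a compact connected manifold. By \cite{AbouzaidGeneration, AbouzaidLoops, GPS} it is generated by a cotangent fibre, whose endomorphism algebra is the dg algebra $C_{-\ast}(\Omega M)$ of chains on the based loop space. In \cite{Opper}, integration is used to produce a subgroup of $\DPic(\cW(T^{\ast}M))$. It lies in the group $\Aut^{\infty}(C_{-\ast}(\Omega M))$ of $A_\infty$-automorphisms of the generator, and it is trivial if $M$ is aspherical. In that case $C_{-\ast}(\Omega M)$ is quasi-isomorphic to the group algebra of $\pi_1(M)$, and a classification of objects is out of reach already for a surface of genus two.

We call a finitely generated group $G$ \textbf{nilpotently poly-free} if it has a finite series of normal subgroups
\[
G=G_0 \supseteq G_1 \supseteq \cdots \supseteq G_r=1
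\]
such that each $G_j/G_{j+1}$ is free, possibly of infinite rank, and each $G/G_j$ is residually torsion-free nilpotent. The following groups have this property (Example~\ref{ExampleGroups}):
\begin{itemize}
\item finitely generated subgroups of right-angled Artin groups, and hence the compact special groups of Haglund--Wise \cite{HaglundWise};
\item finitely generated torsion-free nilpotent groups;
\item orientable surface groups and pure braid groups.
\end{itemize}
Throughout the paper, $\Bbbk$ is a field of characteristic $0$ and all equivalences are $\Bbbk$-linear.

\begin{Introthm}\label{TheoremA}
Let $M$ be a compact connected smooth manifold such that $G=\pi_1(M)$ is nilpotently poly-free. Then
\[
\DPic\big(\cW(T^{\ast}M)\big) \cong \mathbb{Z} \times \Aut^{\infty}\big(C_{-\ast}(\Omega M)\big),
\]
where $\mathbb{Z}$ is generated by the shift. If $M$ is aspherical, then
\[
\DPic\big(\cW(T^{\ast}M)\big) \cong \mathbb{Z} \times \big(\HH^1(M,\Bbbk^{\times}) \rtimes \Out(G)\big).
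\]
\end{Introthm}

\noindent For a closed oriented surface of positive genus, $\Out(G)$ is the extended mapping class group. For a closed hyperbolic manifold of dimension at least three it is the isometry group. By Agol's theorem \cite{Agol}, every closed hyperbolic $3$-manifold has a finite cover to which Theorem~\ref{TheoremA} applies, and \cite{BergeronHaglundWise} provides closed hyperbolic examples in all higher dimensions. The passage to a cover cannot be avoided: for an aspherical rational homology sphere of dimension at least three, there is an autoequivalence which does not fix the cotangent fibre up to shift (Example~\ref{ExampleTwist}).

Higman \cite{Higman} proved that the group algebra of a locally indicable group has only trivial units, so that it determines the group. Our second result lifts this conclusion from algebras to derived categories. Only one of the two groups is subject to a hypothesis.

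\begin{Introthm}\label{TheoremB}
Let $G$ be nilpotently poly-free.
\begin{enumerate}
\item Let $H$ be any group. If $\cD(\Bbbk H)$ and $\cD(\Bbbk G)$ are equivalent as triangulated categories, then $H \cong G$. Every two-sided tilting complex of $\Bbbk H$-$\Bbbk G$-bimodules is isomorphic to a shift of $\Bbbk G$, on which $h \in H$ acts as $\chi(h)f(h)$ for a character $\chi: H \to \Bbbk^{\times}$ and an isomorphism $f: H \to G$. In particular,
\[
\DPic(\Bbbk G) \cong \mathbb{Z} \times \big(\Hom(G,\Bbbk^{\times}) \rtimes \Out(G)\big).
\]
\item Let $M$ and $N$ be compact connected smooth manifolds with $\pi_1(M)\cong G$. If $\cW(T^{\ast}N)$ and $\cW(T^{\ast}M)$ are Morita equivalent, then the dg algebras $C_{-\ast}(\Omega N)$ and $C_{-\ast}(\Omega M)$ are quasi-isomorphic and $\pi_1(N) \cong G$.
\end{enumerate}
\end{Introthm}

\noindent For free abelian $G$, the formula for $\DPic(\Bbbk G)$ follows from the results of Yekutieli \cite{Yekutieli} and Rouquier--Zimmermann \cite{RouquierZimmermann} on commutative rings. To our knowledge it is new already for closed surface groups of higher genus.

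Both theorems follow from an intrinsic characterisation of the cotangent fibre.

\begin{Introthm}\label{TheoremC}
Let $G$ be nilpotently poly-free. Let $A=\bigoplus_{g \in G}A_g$ be a $G$-graded dg algebra, concentrated in non-positive cohomological degrees, with $\HH^0(A)\cong\Bbbk G$ as $G$-graded algebras. Suppose that $T$ is a compact generator of $\cD(A)$ such that
\begin{enumerate}
\item $\Hom(T,T[i])=0$ for all $i>0$, and
\item $\End(T)$ is spanned by its units and admits an algebra homomorphism to $\Bbbk$.
\end{enumerate}
Then $T \cong A[n]$ for some $n \in \mathbb{Z}$.
\end{Introthm}

\subsection*{Outline of the proof strategy}
Over a commutative ring one proves such statements by localisation and Nakayama's lemma. Our group algebras are in general neither coherent nor Ore domains, and these tools are not available. Instead, we embed $\Bbbk G$ into a division ring and interpolate between the two by a descending chain of crossed products $R_K$, indexed by normal subgroups $K \subseteq G$. We prove $T \Lotimes_A R_K \cong R_K$ by descending along this chain.

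At the top, $R_G$ is the division ring, and the claim follows from a semicontinuity argument. It relies on the universality of $R_G$ \cite{EizenbudLichtman, Hughes, Jaikin}. It also uses that twisting by a representation multiplies Betti numbers over $R_G$ by its dimension, an idea from the theory of twisted $\ell^2$-invariants, cf.~\cite{KielakSun}.

Each further step undoes the localisation of a free ideal ring, and we must show that the localisation has not concealed any cohomology. There are two mechanisms for this. The first uses iterated self-extensions of the diagonal bimodule which come from unipotent representations of $G$. Those of length two are classes in $\HHH^1(A,A)$, and we exploit the familiar fact that such classes cannot deform a rigid object, cf.~\cite{Seidel}. The second attaches to a class in $\Tor_1$ a canonical finitely generated module, its support. The units of $\End(T)$ preserve the support, and there are too many of them for it to be non-zero. Once $T \Lotimes_A R_K$ is known to be projective, an invariant lattice and a form of Gauss's lemma show that it is free. The integration map of \cite{Opper} is not used in the proof.

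\subsection*{Organization of the paper}
Section~\ref{SectionFirs} recalls Cohn's chain conditions for free ideal rings and derives the statements on supports and lattices. Section~\ref{SectionGroups} constructs the rings $R_K$. The top of the chain is treated in Section~\ref{SectionGeneric}. Section~\ref{SectionDescent} contains the descent and the proof of Theorem~\ref{TheoremC}. Theorems~\ref{TheoremA} and~\ref{TheoremB} are deduced in Section~\ref{SectionApplications}.

Modules are right modules unless stated otherwise. Every statement has a mirror image with the sides exchanged, which we use without further comment.

\section{Modules over free ideal rings}\label{SectionFirs}

\noindent A \textbf{fir} is a ring in which every one-sided ideal is free of unique rank. In this section $\Phi$ is a fir which is not a division ring, and $D \supseteq \Phi$ is its universal division ring of fractions. Tensor products and $\Tor$ are taken over $\Phi$.

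Submodules of free $\Phi$-modules are free \cite[Corollary 2.1.2]{Cohn}, so $\Tor_1$ is left exact in each variable. The ring $D$ is a universal localisation of $\Phi$ \cite[Theorem 7.5.13]{Cohn}. Hence every element of $D$ is an entry of the inverse of a square matrix over $\Phi$, and by \cite{BergmanDicks}, see also \cite[Chapter 4]{Schofield},
\begin{equation}\label{EquationEpi}
D \otimes D \cong D, \qquad \Tor_1(D,D)=0.
\end{equation}

\subsection{Reminder on bound modules}
A module $W$ is \textbf{bound} if $\Hom_{\Phi}(W,\Phi)=0$. Sums and quotients of bound modules are bound, and so is every $W$ with $W \otimes D=0$. The next lemma is due to Cohn \cite[Chapter 5]{Cohn}. We include its short proof.

\begin{lem}\label{LemmaBound}
Let $W$ be a finitely presented module.
\begin{enumerate}
\item Every submodule $W' \subseteq W$ is the direct sum of a free module and a finitely presented bound module. The latter is the largest bound submodule of $W'$, called its \textbf{bound part}.
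\item The bound submodules of $W$ satisfy both chain conditions.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $W=\Phi^n/E_0$ and $W'=E/E_0$. Since $E$ is free and $E_0$ is finitely generated, $W'$ is the direct sum of a free and a finitely presented module. A non-zero map from a finitely presented module $C$ to $\Phi$ has free image and so splits off a free summand. This lowers $\dim_D C \otimes D$, so after finitely many repetitions a bound module remains. It contains every bound submodule, because these map trivially to free modules.

(2) The union of an ascending chain of bound submodules is bound, hence finitely generated by (1). For the other condition, let $C$ be finitely presented and bound, and put $\Tr C=\Ext^1_{\Phi}(C,\Phi)$. Dualising a resolution $0 \to \Phi^a \to \Phi^b \to C \to 0$ twice shows that $\Tr C$ is finitely presented and bound, and that $\Tr\Tr C \cong C$. Moreover, $\Tr$ preserves short exact sequences of such modules. A strictly descending chain $W_0 \supsetneq W_1 \supsetneq \cdots$ of bound submodules would therefore give a strictly ascending chain of bound submodules $\Tr(W_0/W_n)$ of $\Tr W_0$.
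\end{proof}

\begin{lem}\label{LemmaCoherent}
Finitely generated submodules of $D$ and of $D/\Phi$ are finitely presented.
\end{lem}
\begin{proof}
Let $L=\Phi^n/E$ be a submodule of $D$. Then $\Tor_1(L,D) \subseteq \Tor_1(D,D)=0$, so $E \otimes D$ embeds into $D^n$. Thus the free module $E$ has finite rank. The second claim follows by taking $L \supseteq \Phi$.
\end{proof}

\subsection{Supports}
Let $M$ be a right module and $W$ a left module. For a submodule $W' \subseteq W$ we regard $\Tor_1(M,W')$ as a subgroup of $\Tor_1(M,W)$.

\begin{lem}\label{LemmaSupport}
Let $W$ be the left module $D$ or $D/\Phi$, and let $\xi \in \Tor_1(M,W)$. There is a smallest submodule $W(\xi) \subseteq W$ with $\xi \in \Tor_1(M,W(\xi))$. It is finitely generated and bound.
\end{lem}
\begin{proof}
Let $\mathcal{S}$ be the set of submodules $W'$ with $\xi \in \Tor_1(M,W')$. The exact sequence $0 \to W' \cap W'' \to W' \to W/W''$ shows that $\mathcal{S}$ is closed under finite intersections. As $\Tor_1$ commutes with direct limits, $\mathcal{S}$ has a finitely generated member $W_1$, which is finitely presented by Lemma~\ref{LemmaCoherent}. If a submodule of $W_1$ lies in $\mathcal{S}$, then so does its bound part. By Lemma~\ref{LemmaBound} there is a minimal bound member $W_0 \subseteq W_1$. For any $W' \in \mathcal{S}$, the bound part of $W' \cap W_0$ lies in $\mathcal{S}$ and therefore equals $W_0$. Hence $W_0 \subseteq W'$.
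\end{proof}

\noindent We call $W(\xi)$ the \textbf{support} of $\xi$. It does not change if an automorphism of $M$ is applied to $\xi$.

\subsection{Invariant lattices}
Let $U \subseteq D^{\times}$ be a subgroup which generates $D$ as a division ring.

\begin{lem}\label{LemmaInvariantBound}
If $W \subseteq D$ is a finitely generated bound left submodule with $WU=W$, then $W=0$.
\end{lem}
\begin{proof}
The elements $d \in D$ with $Wd \subseteq W$ form a subring which contains $U$. If $d \neq 0$ is such an element, the descending chain of bound submodules $Wd^n$ stabilises, so $Wd=W$. The subring is thus a division ring and equals $D$. If $W \neq 0$, it follows that $W=D$ and that $D/\Phi$ is finitely presented. But for a non-zero non-unit $a \in \Phi$, the modules $\Phi a^{-n}/\Phi \cong \Phi/\Phi a^n$ form a strictly ascending chain of bound submodules of $D/\Phi$. This contradicts Lemma~\ref{LemmaBound}.
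\end{proof}

\noindent A \textbf{lattice} is a finitely generated right submodule $L \subseteq D$ with $\dim_D L \otimes D=1$.

\begin{prp}\label{PropositionLattice}
Every non-zero finitely generated right submodule $L \subseteq D$ is contained in a smallest lattice $\widehat{L}$. If $UL=L$, then $\widehat{L}=x\Phi$ for some $x \in D^{\times}$.
\end{prp}
\begin{proof}
By taking block sums, we find an $n \times n$ matrix $C$ over $\Phi$ such that the entries of $C^{-1}$ include a set of generators of $L$. Let $L'$ be generated by $1$ and all entries of $C^{-1}$. The rows of $C^{-1}$ define a surjection $(\Phi^n/C\Phi^n)^n \to L'/\Phi$. Hence $(L'/\Phi) \otimes D=0$, and $L'$ is a lattice containing $L$.

By \eqref{EquationEpi}, a non-zero submodule $E \subseteq D$ satisfies $\dim_D E \otimes D=1$ if and only if $\Tor_1(D/E,D)=0$. If $L_1$ and $L_2$ are lattices containing $L$, then $D/(L_1 \cap L_2)$ embeds into $D/L_1 \oplus D/L_2$, so $\dim_D (L_1 \cap L_2) \otimes D=1$. By Lemma~\ref{LemmaBound}(1), $L_1 \cap L_2$ is then finitely generated and hence a lattice.

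Fix $0 \neq e \in L$. For every lattice $L_1$ with $L \subseteq L_1 \subseteq L'$ we have $(L_1/e\Phi) \otimes D=0$. Thus $L_1/e\Phi$ is a bound submodule of the finitely presented module $L'/e\Phi$. By the descending chain condition there is a minimal such $L_1$, and it is the smallest lattice containing $L$.

Left multiplication by an element of $D^{\times}$ permutes the lattices. So if $UL=L$, then $\widehat{L}$ and its bound part are $U$-invariant. The bound part vanishes by Lemma~\ref{LemmaInvariantBound}. Hence $\widehat{L}$ is free, necessarily of rank one.
\end{proof}

\section{Nilpotently poly-free groups and their division rings}\label{SectionGroups}

\begin{exa}\label{ExampleGroups}
Intersecting a series with a subgroup shows that finitely generated subgroups of nilpotently poly-free groups are nilpotently poly-free.
\begin{enumerate}
\item A finitely generated torsion-free nilpotent group has a central series with infinite cyclic factors.
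\item Right-angled Artin groups are residually torsion-free nilpotent \cite{DuchampKrob}. Such a group is an HNN extension of the subgroup obtained by omitting one generator, and it retracts onto this subgroup. The kernel of the retraction acts freely on the Bass--Serre tree and is therefore free. Omitting the generators one at a time gives the required series.
\item Pure braid groups are residually torsion-free nilpotent \cite{FalkRandell}, and forgetting a strand is a surjection with free kernel.
\item Closed orientable surface groups are residually torsion-free nilpotent \cite{Baumslag}. They have free commutator subgroup and torsion-free abelianisation.
\end{enumerate}
\end{exa}

\noindent From now on we fix a nilpotently poly-free group $G$ with a series $(G_j)$.

\subsection{The refined series}
Fix $j<r$. By refining the rational lower central series of $G/G_{j+1}$, we find normal subgroups $G=N_0 \supseteq N_1 \supseteq \cdots$ with intersection $G_{j+1}$ such that each $N_i/N_{i+1}$ is trivial or infinite cyclic, and central in $G/N_{i+1}$. Intersecting with $G_j$ and deleting repetitions yields a finite or infinite chain
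\begin{equation}\label{EquationChain}
G_j=K_{j,0} \supsetneq K_{j,1} \supsetneq \cdots, \qquad \bigcap_i K_{j,i}=G_{j+1}.
\end{equation}

\begin{definition}
A \textbf{cyclic step} is a pair $(K,J)=(K_{j,i},K_{j,i+1})$. A \textbf{limit step} is a pair $(K,J)=(G_j,G_{j+1})$ for which \eqref{EquationChain} is infinite.
\end{definition}

\noindent In a cyclic step, $K/J$ is infinite cyclic and central in $G/J$, and it injects into a finitely generated torsion-free nilpotent quotient of $G/J$. In a limit step, $K/J$ is a non-abelian free group.

Every $g \neq 1$ lies in $K \setminus J$ for exactly one cyclic step. We choose a generator of each cyclic quotient $K/J$ and call $g$ positive if its class is a positive power of this generator. This defines a bi-invariant total order on $G$ in which all $K_{j,i}$ and $G_j$ are convex. In particular, the quotients of $G$ by these subgroups are bi-ordered.

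\subsection{The rings $R_K$}
Let $\cK=\Bbbk(\!(G)\!)$ be the Malcev--Neumann division ring of series $\sum c_g g$ with well-ordered support \cite{Neumann}. The coefficient of the identity defines a linear map
\begin{equation}\label{EquationTrace}
\tau: \cK \to \Bbbk, \qquad \tau(1)=1, \quad \tau(ab)=\tau(ba).
\end{equation}
Let $K$ be one of the subgroups $K_{j,i}$ or $G_j$, and let $D_K \subseteq \cK$ be the division ring generated by $\Bbbk K$. Its elements are supported on $K$, and it is stable under conjugation by $G$. Hence
\[
R_K=\bigoplus_{gK \in G/K} D_K\, g \subseteq \cK
\]
is a $G/K$-graded ring in which all non-zero homogeneous elements are invertible. Since $G/K$ is ordered, a comparison of extreme terms shows that all units of $R_K$ are homogeneous. We have $R_G=D_G$ and $R_1=\Bbbk G$. The inclusion $\Bbbk G \to R_K$ is an epimorphism of rings, because $R_K$ is obtained from $\Bbbk G$ by repeatedly adjoining inverses.

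Given a step $(K,J)$, we always write
\begin{equation}\label{EquationNotation}
F=K/J, \quad \Delta=D_J, \quad D=D_K, \quad \Phi=\bigoplus_{gJ \in F}\Delta g, \quad \Lambda=R_J, \quad \tL=R_K.
\end{equation}
Then $\Lambda=\bigoplus_{gK \in G/K} g\Phi$ is a $G/K$-graded subring of $\tL$, and $\tL \cong \Lambda \otimes_{\Phi} D$. The ring $\Phi$ is a crossed product of $\Delta$ with the ordered free group $F$. As $J$ is convex, its Malcev--Neumann division ring $\Delta(\!(F)\!)$ is a subring of $\cK$, and $D$ is the division ring generated by $\Phi$ in $\Delta(\!(F)\!)$. We use the following known results.

\begin{thm}\label{TheoremKnown}
\leavevmode
\begin{enumerate}
\item For every step, $\Phi$ is a fir and $D$ is its universal division ring of fractions.
\item A square matrix over $\Bbbk G$ which becomes invertible under the augmentation $\Bbbk G \to \Bbbk$ is invertible over $D_G$.
\end{enumerate}
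\end{thm}

\noindent The division ring generated by a crossed product in a Malcev--Neumann ring is Hughes-free \cite{Hughes}. A crossed product of a division ring with a free group is a fir, and its Hughes-free division ring is universal by Lewin \cite{Lewin}, see also \cite{HennekeLopez, Jaikin}. This is (1). For a residually torsion-free nilpotent group, the Hughes-free division ring of the group algebra is universal by \cite[Corollary 1.3]{Jaikin}, cf.~\cite{EizenbudLichtman}. This gives (2).

For a limit step $(K,J)=(G_j,G_{j+1})$ we abbreviate $K_i=K_{j,i}$ and set $\Phi_i=R_{K_i} \cap D$. Thus $D=\Phi_0 \supseteq \Phi_1 \supseteq \cdots \supseteq \Phi$ and $R_{K_i} \cong \Lambda \otimes_{\Phi} \Phi_i$. The proof of the next lemma follows \cite{EizenbudLichtman}.

\begin{lem}\label{LemmaIntersection}
For a limit step, $\bigcap_i \Phi_i=\Phi$.
\end{lem}
\begin{proof}
Put $F_i=K_i/J$. Let $S_i \subseteq \Delta(\!(F)\!)$ be the subring of series whose support meets each coset of $F_i$ in a finite set. Then $S_i \subseteq S_{i+1}$, and we claim that $\bigcup_i S_i$ is a division ring.

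Let $0 \neq s \in S_i$. The part of its support in the lowest $F_i$-coset is finite, so it injects into $F/F_l$ for some $l \geq i$. Then $s=m(1-e)$, where $m$ is the lowest term of $s$ and the support of $e \in S_l$ maps to positive elements of $F/F_l$. By Neumann's lemma \cite{Neumann}, an element of $F/F_l$ can be written in only finitely many ways as a product of elements of this well-ordered positive set. Hence $\sum_n e^n \in S_l$, which proves the claim.

It follows that any $x \in D$ lies in some $S_i$. If also $x \in \Phi_i$, then its support meets only finitely many cosets of $F_i$. So the support is finite and $x \in \Phi$.
\end{proof}

\section{Generators at the generic point}\label{SectionGeneric}

\noindent In this section and the next, $A$ and $T$ are as in Theorem~\ref{TheoremC}. We may assume that $T$ is semi-free. We write
\[
S=\End_{\cD(A)}(T), \qquad H=S^{\times}, \qquad T_K=T \Lotimes_A R_K,
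\]
where $A$ acts on $R_K$ through $\HH^0(A)=\Bbbk G$. Let $B$ be the non-positive truncation of the dg endomorphism algebra of $T$. It is quasi-isomorphic to that algebra, and $\HH^0(B)=S$. By derived Morita theory \cite{KellerDG}, the functors
\[
\RHom_A(T,-): \cD(A) \to \cD(B), \qquad T \Lotimes_A -: \cD(A^{\mathrm{op}}) \to \cD(B^{\mathrm{op}})
\]
are equivalences. The dual $T^{\vee}=\RHom_A(T,A)$ satisfies the hypotheses of Theorem~\ref{TheoremC} over $A^{\mathrm{op}}$, and duality commutes with base change to $R_K$.

\subsection{The generic rank}

\begin{prp}\label{PropositionGeneric}
The complex $T_G$ is isomorphic to a shift of $R_G$.
\end{prp}
\begin{proof}
Let $\beta_i=\dim_{\cK}\HH^i(T \Lotimes_A \cK)$. These numbers are not all zero, since $A$ lies in the thick subcategory generated by $T$. We must show that $\sum_i \beta_i=1$.

The homomorphism $B \to S \to \Bbbk$ makes $\Bbbk$ a left $B$-module. Let $X$ be a left dg $A$-module with $T \Lotimes_A X \cong \Bbbk$. Again because $T$ generates $A$, the total cohomology of $X$ is finite-dimensional. We regard $X \otimes_{\Bbbk} \Bbbk G$ as an $A$-$\Bbbk G$-bimodule by
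\[
a(x \otimes \gamma)\gamma'=ax \otimes g\gamma\gamma' \qquad (a \in A_g,\ \gamma,\gamma' \in G).
\]
Then $C=T \Lotimes_A (X \otimes_{\Bbbk} \Bbbk G)$ is a perfect complex over $\Bbbk G$ with $C \Lotimes_{\Bbbk G} \Bbbk \cong \Bbbk$. Represent $C$ by a bounded above complex of finitely generated free modules. By Theorem~\ref{TheoremKnown}(2), the rank of each differential over $\cK$ is at least its rank at the augmentation. Hence
\begin{equation}\label{EquationSemicontinuity}
\sum_i \dim_{\cK} \HH^i\big(T \Lotimes_A (X \otimes_{\Bbbk} \cK)\big) \leq 1.
\end{equation}

Let $Y$ be a finite-dimensional left $\Bbbk G$-module. The diagonal action of $\Bbbk G$ on $Y \otimes_{\Bbbk} \cK$ extends to the ring homomorphism $\cK \to \End_{\Bbbk}(Y) \otimes_{\Bbbk} \cK$ which sends $\sum c_g g$ to $\sum c_g\, g_Y \otimes g$. Thus
\[
T \Lotimes_A (Y \otimes_{\Bbbk} \cK) \cong (T \Lotimes_A \cK) \otimes_{\cK} (Y \otimes_{\Bbbk} \cK),
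\]
and its $i$-th cohomology has dimension $\beta_i \dim Y$ as a right $\cK$-space.

Let $a \leq b$ be the extreme degrees with $\beta_i \neq 0$, and let $c \leq d$ be the extreme degrees with $\HH^i(X) \neq 0$. The truncation triangles of $X$ show that the cohomology in \eqref{EquationSemicontinuity} has dimension $\beta_a \dim \HH^c(X)$ in degree $a+c$ and dimension $\beta_b \dim \HH^d(X)$ in degree $b+d$. Therefore $a=b$ and $\beta_a=1$.
\end{proof}

\noindent After a shift we may and do assume that $T_G \cong R_G$. We call a subgroup $K$ of the refined series \textbf{good} if $T_K \cong R_K$ in $\cD(R_K)$.

\subsection{The action of the units}
Let $K$ be good and choose an isomorphism $T_K \cong R_K$. Then $S$ acts on $R_K$ by left multiplication through an algebra homomorphism $\rho: S \to R_K$. As the units of $R_K$ are homogeneous, we obtain a degree homomorphism $H \to G/K$. We denote its kernel by $H_1$.

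\begin{lem}\label{LemmaUnits}
The map $H \to G/K$ is surjective, and $\rho(H_1)$ generates $D_K$ as a division ring.
\end{lem}
\begin{proof}
Since $\Bbbk G \to R_K$ is a ring epimorphism, the $R_K$-modules form a full subcategory of the heart of $\cD(A)$. For such a module $M$, the complex $\RHom_A(T,M) \cong \RHom_{R_K}(T_K,M)$ is $M$ in degree $0$, with $S$ acting through $\rho$. So restriction along $\rho$ is fully faithful, which means that $\rho$ is a ring epimorphism.

Let $D' \subseteq D_K$ be the division ring generated by $\rho(H_1)$. It is normalised by $\rho(H)$. Hence $R'=\sum_{h \in H} D'\rho(h)$ is a graded subring of $R_K$ with identity component $D'$, in which all non-zero homogeneous elements are invertible. It contains $\rho(S)$ because $H$ spans $S$. So $R' \to R_K$ is an epimorphism, and $R_K \otimes_{R'} (R_K/R')=0$. But $R_K/R'$ is a graded left $R'$-module and therefore free. Thus $R'=R_K$, which gives both claims.
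\end{proof}

\section{Descent along the refined series}\label{SectionDescent}

\noindent We fix a step $(K,J)$ and use the notation \eqref{EquationNotation}. A perfect complex over a ring is a projective module in degree $0$ if neither it nor its dual has cohomology in positive degrees. By the symmetry between $T$ and $T^{\vee}$, projectivity of $T_J$ thus follows once we prove that $\HH^m(T_J)=0$ for $m>0$.

\subsection{Cyclic steps and unipotent bimodules}
Let $(K,J)$ be a cyclic step, and let $z \in K$ represent a generator of $F$. Then $\Phi$ is a skew Laurent polynomial ring in $z$ over $\Delta$, and $D$ is its Ore localisation.

Let $V_m$ be the $m$-dimensional $\Bbbk$-space on which $z$ acts from the right by a single unipotent Jordan block. For a $\Phi$-module $N$, we let $\Delta$ act on the first factor of $N \otimes_{\Bbbk} V_m$ and let $z$ act diagonally.

\begin{lem}\label{LemmaJordan}
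If $N$ is a simple $\Phi$-module, then $N \otimes_{\Bbbk} V_m$ has Loewy length $m$.
\end{lem}
\begin{proof}
We first show that the extension $0 \to N \to N \otimes V_2 \to N \to 0$ does not split. Choose a basis of $V_2$ with $e_0z=e_0$ and $e_1z=e_1+e_0$. A splitting has the form $u \mapsto u \otimes e_1+E(u) \otimes e_0$, where $E$ is $\Delta$-linear and
\[
E(uz)=E(u)z+uz.
\]
The module $N$ has a finite $\Delta$-basis $u_1,\dots,u_n$. If $(E_{il})$ is the matrix of $E$ in this basis, then its matrix in the basis $u_1z,\dots,u_nz$ is $(z^{-1}E_{il}z+\delta_{il})$. By \eqref{EquationTrace}, the sum $t=\sum_i \tau(E_{ii})$ does not depend on the basis, and $\tau$ is invariant under conjugation. Hence $t=t+n$, which is impossible in characteristic $0$.

The modules $N_i=N \otimes V_i$ form a composition series of $N_m$ with $N_i/N_{i-2} \cong N_2$. A simple submodule which lies in $N_i$ but not in $N_{i-1}$, for some $i \geq 2$, would split this subquotient. So the socle of $N_m$ is $N_1$. As $N_m/N_1 \cong N_{m-1}$, the lemma follows by induction.
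\end{proof}

\begin{prp}\label{PropositionCyclic}
If $(K,J)$ is a cyclic step and $K$ is good, then $T_J$ is a projective module.
\end{prp}
\begin{proof}
Let $V$ be a $d$-dimensional unipotent right representation of $G/J$, that is, an iterated extension of trivial representations. For a dg $A$-module $M$ we make $M \otimes_{\Bbbk} V$ a dg $A$-module by $(m \otimes v)a=ma \otimes vg$ for $a \in A_g$. We do the same for $\Lambda$-modules, using the $G/J$-grading of $\Lambda$. The two constructions are related by the isomorphism
\[
(T \otimes_{\Bbbk} V) \otimes_A \Lambda \to (T \otimes_A \Lambda) \otimes_{\Bbbk} V, \qquad (t \otimes v) \otimes \lambda \mapsto (t \otimes \lambda) \otimes vg \quad (\lambda \in \Delta g).
\]
The module $T \otimes V$ is an iterated extension of copies of $T$. Since $\Hom(T,T[1])=0$, it is isomorphic to $T^{\oplus d}$ in $\cD(A)$. Thus every cohomology module $M$ of $T_J$ satisfies
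\begin{equation}\label{EquationAbsorb}
M \otimes_{\Bbbk} V \cong M^{\oplus d}
\end{equation}
as $\Lambda$-modules.

Suppose that the top non-zero cohomology $M$ of $T_J$ lies in positive degree. It is finitely generated over $\Lambda$. Since $K$ is good and $D$ is flat over $\Phi$, we have $M \otimes_{\Phi} D=0$. So a finite set of $\Lambda$-generators of $M$ generates a $\Phi$-submodule $W$ of finite $\Delta$-dimension $\ell$. Now $M=\sum_{g \in G}Wg$, and each $Wg$ is a $\Phi$-submodule of $\Delta$-dimension $\ell$. Hence $M$ has Loewy length at most $\ell$ over $\Phi$, and so does every $\Phi$-submodule of $M^{\oplus d}$.

The element $z$ survives in a finitely generated torsion-free nilpotent quotient of $G/J$. Such a group embeds into a group of unitriangular integer matrices, so $z$ acts non-trivially on some unipotent representation of $G/J$. In characteristic $0$, a suitable tensor power $V$ of this representation contains a copy of $V_{\ell+1}$. If $N \subseteq M$ is a simple $\Phi$-submodule, then $N \otimes V_{\ell+1}$ embeds into $M^{\oplus d}$ by \eqref{EquationAbsorb}. This contradicts Lemma~\ref{LemmaJordan}.
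\end{proof}

\subsection{Limit steps and supports}
In a limit step $D$ is not flat over $\Phi$. The generator of $\HH^0(T_K)$ might therefore come from a $\Tor$ class of $\HH^1(T_J)$ instead of from $\HH^0(T_J)$. The action of $H_1$ rules this out.

\begin{prp}\label{PropositionLimit}
If $(K,J)$ is a limit step and all $K_i$ are good, then $T_J$ is a projective module.
\end{prp}
\begin{proof}
Put $M^m=\HH^m(T_J)$. The complex $T_J$ can be represented by a bounded complex of projective $\Lambda$-modules, and these are projective over the hereditary ring $\Phi$. So there are natural universal coefficient sequences
\begin{equation}\label{EquationUCT}
0 \to M^m \otimes_{\Phi} \Phi_i \to \HH^m(T_{K_i}) \to \Tor_1^{\Phi}(M^{m+1},\Phi_i) \to 0.
\end{equation}
They show that $M^m \otimes_{\Phi} \Phi_i=0$ for $m \geq 1$ and all $i$, and that $\Tor_1^{\Phi}(M^m,D)=0$ for $m \geq 2$.

We claim that $\Tor_1^{\Phi}(M^1,D)=0$ as well. Let $\xi$ be the image of $1 \in \tL \cong \HH^0(T_K)$ in this group. For $h \in H_1$, the action of $h$ on $1$ agrees with right multiplication by $\rho(h) \in D$. By naturality, $h\xi=\xi\rho(h)$. Here $h$ acts through an automorphism of $M^1$, and $\rho(h)$ acts through an automorphism of the left module $D$. Taking supports (Lemma~\ref{LemmaSupport}), we obtain
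\[
W(\xi)=W(h\xi)=W(\xi\rho(h))=W(\xi)\rho(h).
\]
Lemmas~\ref{LemmaUnits} and~\ref{LemmaInvariantBound} give $W(\xi)=0$, so $\xi=0$. By \eqref{EquationUCT}, the image of $M^0 \otimes_{\Phi} D \cong M^0 \otimes_{\Lambda} \tL$ in $\tL$ contains $1$. This image is a right ideal, so it is all of $\tL$, and the claim follows.

Now let $M=M^m$ with $m \geq 1$. For every $i$ we have $M \otimes_{\Phi} \Phi_i=0$ and $\Tor_1^{\Phi}(M,\Phi_i) \subseteq \Tor_1^{\Phi}(M,D)=0$. Hence the connecting maps
\[
\Tor_1^{\Phi}(M,\Phi_i/\Phi) \to M
\]
are bijective, and they are compatible with the inclusions $\Phi_i/\Phi \subseteq D/\Phi$. So the support of any class in $\Tor_1^{\Phi}(M,D/\Phi) \cong M$ lies in $\bigcap_i \Phi_i/\Phi$. This intersection is zero by Lemma~\ref{LemmaIntersection}, and therefore $M=0$.
\end{proof}

\subsection{From projective to free}

\begin{prp}\label{PropositionFree}
Let $(K,J)$ be any step. If $K$ is good and $T_J$ is a projective module, then $J$ is good.
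\end{prp}
\begin{proof}
Choose an isomorphism $T_K \cong \tL$. It identifies $T_J$ with a finitely generated projective right $\Lambda$-submodule $P \subseteq \tL$, and its dual with the finitely generated left $\Lambda$-module
\[
Q=\{q \in \tL \mid qP \subseteq \Lambda\}.
\]
We have $\rho(H)P=P$ and $Q\rho(H)=Q$. The dual basis lemma gives $1 \in PQ$, so
\begin{equation}\label{EquationReflexive}
P=\{p \in \tL \mid Qp \subseteq \Lambda\}.
\end{equation}
Moreover, $\RHom_{\Lambda}(P,\Lambda/QP)=0$ and $P$ generates $\cD(\Lambda)$, so $QP=\Lambda$.

\smallskip
\noindent\emph{Part 1: normalising $P$.} Let $L \subseteq D$ be the set of identity components of elements of $P$, with respect to the $G/K$-grading. Write the homogeneous components of a finite generating set of $P$ as $d_\alpha g_\alpha$ with $d_\alpha \in D$ and $g_\alpha \in G$. Then $L=\sum_\alpha d_\alpha\Phi$ and $P \subseteq L\Lambda$.

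If $\rho(h) \in Dg$, then $\rho(h)Pg^{-1}=P$ and hence $\rho(h)Lg^{-1}=L$. The map $d \mapsto \rho(h)dg^{-1}$ of $D$ is conjugation by $g$ followed by a left multiplication. It therefore permutes the lattices, and $\rho(h)\widehat{L}g^{-1}=\widehat{L}$. By Lemma~\ref{LemmaUnits} and Proposition~\ref{PropositionLattice}, applied to $U=\rho(H_1)$, we have $\widehat{L}=x\Phi$. Composing the isomorphism $T_K \cong \tL$ with left multiplication by $x^{-1}$, we may assume that $x=1$. Then $\rho(h)\Phi=g\Phi$, so
\[
\widehat{L}=\Phi, \qquad P \subseteq \Lambda, \qquad \rho(H) \subseteq \Lambda^{\times}.
\]
Let $L'$ be the set of identity components of elements of $Q$. The mirror argument gives $y \in D^{\times}$ with
\[
\widehat{L'}=\Phi y, \qquad Q \subseteq \Lambda y, \qquad y\rho(H)y^{-1} \subseteq \Lambda^{\times}.
\]

\smallskip
\noindent\emph{Part 2: the element $y$ normalises $\Lambda$.} Let $v: D^{\times} \to F$ be the homomorphism which sends a series in $\Delta(\!(F)\!)$ to the least element of its support. Let $H_2$ be the kernel of $v\rho: H_1 \to F$, and let $\Delta_2$ be the division ring generated by $\rho(H_2)$. We claim that
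\begin{equation}\label{EquationRecover}
\Delta=\Delta_2, \qquad \Lambda=\sum_{h \in H}\Delta_2\,\rho(h).
\end{equation}
Each $\rho(h)$ is a unit of $\Lambda$ and hence homogeneous for the $G/J$-grading. The resulting degree map $H \to G/J$ has kernel $H_2$, so $\Delta_2 \subseteq \Delta$. Let $F' \subseteq F$ be the image of $H_1$. Then $\sum_{h \in H_1}\Delta_2\rho(h)$ is a crossed product of $\Delta_2$ with $F'$. Its Malcev--Neumann ring is a division subring of $\Delta(\!(F)\!)$ which contains $\rho(H_1)$, and so contains $D$ by Lemma~\ref{LemmaUnits}. Thus $\Delta_2=\Delta$ and $F'=F$. As $H \to G/K$ is surjective, so is $H \to G/J$, and \eqref{EquationRecover} follows.

The same reasoning applies to $y\rho y^{-1}$, which defines the same subgroups $H_1$ and $H_2$. Comparing the two instances of \eqref{EquationRecover} gives $y\Lambda y^{-1}=\Lambda$. Now $\Lambda=QP \subseteq \Lambda y$, so $u=y^{-1}$ lies in $\Lambda \cap D=\Phi$.

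It remains to show that $u$ is a unit of $\Lambda$. For then $Q \subseteq \Lambda$, so $\Lambda \subseteq P$ by \eqref{EquationReflexive}, and $P=\Lambda$.

\smallskip
\noindent\emph{Part 3: limit steps.} Let $Z \subseteq F$ be the finite support of $u$. For $g \in K$, the element $ugu^{-1}$ is a unit of $\Phi$ and hence homogeneous. The equation $ug=(ugu^{-1})u$ shows that every right translate of $Z$ is a left translate of $Z$. So the finite set $Z^{-1}Z$ is invariant under conjugation. A non-abelian free group has no non-trivial finite conjugacy class. Hence $Z$ is a singleton and $u$ is a unit.

\smallskip
\noindent\emph{Part 4: cyclic steps.} Here $D$ is flat over $\Phi$, so $L$ and $L'$ are already lattices. Thus $L=\Phi$ and $uL'=\Phi$. In particular, each of the subsets $P$ and $uQ$ of $\Lambda$ contains an element with identity component $1$.

Next we show that $P$ is a two-sided ideal. Let $0 \neq \delta \in \Delta$ satisfy $\delta P \subseteq P$. For a finite set $E \subseteq G/J$, left multiplication by $\delta$ is an injective endomorphism of the finite-dimensional right $\Delta$-space $P \cap \bigoplus_{gJ \in E}\Delta g$. It is therefore bijective, and $\delta^{-1}P \subseteq P$. So the elements $\delta \in \Delta$ with $\delta P \subseteq P$ form a division ring. It contains $\rho(H_2)$, and \eqref{EquationRecover} yields $\Lambda P=P$.

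Suppose that $u$ is not a unit. Choose a maximal proper $G/K$-graded ideal $\mathfrak{m}$ of $\Lambda$ which contains $u\Lambda$, and put $\overline{\Lambda}=\Lambda/\mathfrak{m}$. By the first paragraph, there are non-zero elements $a$ and $b$ in the images of $uQ$ and $P$, respectively. Since $uQ\Lambda P=u\Lambda$, we have $a\overline{\Lambda}b=0$. As $G/K$ is bi-ordered, the lowest homogeneous components of $a$ and $b$ satisfy $a_0\overline{\Lambda}b_0=0$. But $\overline{\Lambda}b_0\overline{\Lambda}=\overline{\Lambda}$ by maximality of $\mathfrak{m}$. Hence $a_0=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{TheoremC}}
After a shift of $T$, the group $G=G_0$ is good by Proposition~\ref{PropositionGeneric}. Suppose that $G_j$ is good. Then all $K_{j,i}$ are good by Propositions~\ref{PropositionCyclic} and~\ref{PropositionFree}. If the chain \eqref{EquationChain} is finite, it ends in $G_{j+1}$. Otherwise, $G_{j+1}$ is good by Propositions~\ref{PropositionLimit} and~\ref{PropositionFree}. By induction the trivial subgroup is good, that is,
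\[
T \Lotimes_A \Bbbk G \cong \Bbbk G.
\]
Since $A$ is concentrated in non-positive degrees, the functor $- \Lotimes_A \HH^0(A)$ preserves the top non-zero cohomology of a bounded above module, together with its degree. Hence $\HH^0(T) \cong \Bbbk G$. A generator of $\HH^0(T)$ defines a morphism $A \to T$ whose cone is bounded above and is annihilated by $- \Lotimes_A \HH^0(A)$. The cone is therefore zero. \qed

\section{Applications to derived Picard groups of group algebras and Fukaya categories}\label{SectionApplications}

\noindent As in \cite{Opper}, $\Aut^{\infty}(A)$ denotes the group of weak equivalence classes of $A_\infty$-autoequivalences of $A$, and $\DPic(A)=\Aut^{\infty}(\Perf A)$. Equivalently, these are automorphism groups in the homotopy category of dg categories. By the universal property of $\Perf A$ \cite[Theorem 7.2]{Toen}, $\Aut^{\infty}(A)$ is the subgroup of $\DPic(A)$ which fixes the isomorphism class of the free module.

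\subsection{Group algebras}

\begin{lem}\label{LemmaHigman}
Let $H$ be any group. Every algebra isomorphism $\Bbbk H \to \Bbbk G$ has the form $h \mapsto \chi(h)f(h)$ for a character $\chi$ and a group isomorphism $f$. Consequently,
\[
\Out(\Bbbk G) \cong \Hom(G,\Bbbk^{\times}) \rtimes \Out(G).
\]
\end{lem}
\begin{proof}
This is Higman's argument \cite{Higman}. The unit group of $\Bbbk G$ is $\Bbbk^{\times} \times G$, which gives $\chi$ and $f$. The map $f$ is bijective because the image of $H$ is a basis. Inner automorphisms of $\Bbbk G$ are conjugations by elements of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremB}(1)]
An equivalence $\cD(\Bbbk H) \to \cD(\Bbbk G)$ sends $\Bbbk H$ to a compact generator $T$ with $\End(T) \cong \Bbbk H$ and no self-extensions of non-zero degree. Theorem~\ref{TheoremC}, applied to $A=\Bbbk G$, gives $T \cong \Bbbk G[n]$. Hence $\Bbbk H \cong \Bbbk G$, and $H \cong G$ by Lemma~\ref{LemmaHigman}.

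If $T$ is a two-sided tilting complex, the same argument shows that it has a single non-zero cohomology. So it is a shift of a bimodule which is free of rank one over $\Bbbk G$. The left action is given by an isomorphism $\Bbbk H \to \Bbbk G$, unique up to inner automorphisms, and Lemma~\ref{LemmaHigman} gives the remaining claims.
\end{proof}

\subsection{Cotangent bundles}
Let $M$ be a compact connected smooth manifold. As in \cite{Opper}, $\cW(T^{\ast}M)$ is the $\mathbb{Z}$-graded wrapped Fukaya category whose background class is the pullback of $w_2(M)$. It is Morita equivalent to the dg algebra $A=C_{-\ast}(\Omega M)$ of singular chains on the Moore loop space. This is due to Abouzaid \cite{AbouzaidGeneration, AbouzaidLoops} for closed $M$; see \cite[Corollary 6.1]{GPS} for the general case. The path components of $\Omega M$ define a $\pi_1(M)$-grading of $A$, and $\HH^0(A)=\Bbbk\pi_1(M)$. So Theorem~\ref{TheoremC} applies to $A$ whenever $\pi_1(M)$ is nilpotently poly-free.

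\begin{proof}[Proof of Theorem~\ref{TheoremA}]
Let $\Psi \in \DPic(A)$. The object $\Psi(A)$ is a compact generator without positive self-extensions, and its endomorphism algebra is $\Bbbk G$. By Theorem~\ref{TheoremC}, $\Psi(A) \cong A[n]$. The integer $n$ is unique, since the top cohomology of $A$ lies in degree $0$. The assignment $\Psi \mapsto n$ is a homomorphism with kernel $\Aut^{\infty}(A)$, and it is split by the central subgroup of shifts. This proves the first formula.

If $M$ is aspherical, then $A \to \Bbbk G$ is a quasi-isomorphism. The second formula follows from Theorem~\ref{TheoremB}(1), as $\Hom(G,\Bbbk^{\times})=\HH^1(M,\Bbbk^{\times})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremB}(2)]
The image $T \in \cD(A)$ of a cotangent fibre of $N$ is a compact generator whose dg endomorphism algebra is quasi-isomorphic to $C_{-\ast}(\Omega N)$. By Theorem~\ref{TheoremC}, $T$ is a shift of $A$, so $C_{-\ast}(\Omega N)$ is quasi-isomorphic to $A$. Now take $\HH^0$ and apply Lemma~\ref{LemmaHigman}.
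\end{proof}

\noindent In particular, if $M$ and $N$ in Theorem~\ref{TheoremB}(2) are aspherical, then they are homotopy equivalent. If they are closed hyperbolic manifolds of dimension at least three, then they are isometric by Mostow rigidity.

\subsection{The role of the hypotheses}

\begin{exa}\label{ExampleTwist}
Let $M$ be a closed oriented aspherical manifold of dimension $n \geq 3$ with the rational homology of a sphere, and put $\pi=\pi_1(M)$. The trivial module $\Bbbk$ is perfect over $\Bbbk\pi$, and it is $n$-spherical by Poincar\'e duality. Its spherical twist \cite{SeidelThomas} sends $\Bbbk\pi$ to the cone of a morphism $\Bbbk[-n] \to \Bbbk\pi$. This cone has cohomology $\Bbbk\pi$ in degree $0$ and $\Bbbk$ in degree $n-1$, so it is not a shift of the free module.

The Seifert--Weber space is a hyperbolic example. By \cite{Agol}, its fundamental group has a nilpotently poly-free subgroup of finite index. Thus Theorem~\ref{TheoremC} does not extend to torsion-free groups which are only virtually nilpotently poly-free.
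\end{exa}

\begin{rem}
For a closed oriented surface $\Sigma$ of genus $g \geq 2$, the space $\HHH^1(\Bbbk G,\Bbbk G)$ is the first homology of the free loop space of $\Sigma$, and it is infinite-dimensional. By Theorem~\ref{TheoremA}, the derived Picard group is nevertheless an extension of a countable group by the torus $(\Bbbk^{\times})^{2g}$. The Lie algebra of this torus is only the summand $\HH^1(\Sigma,\Bbbk)$ which corresponds to contractible loops.
\end{rem}

\begin{rem}
For non-aspherical $M$, Theorem~\ref{TheoremA} reduces the derived Picard group to the group $\Aut^{\infty}(C_{-\ast}(\Omega M))$, which we do not compute further. The characteristic of $\Bbbk$ enters only in Lemma~\ref{LemmaJordan} and Proposition~\ref{PropositionCyclic}. We do not know whether Theorem~\ref{TheoremC} holds in positive characteristic, or for all locally indicable groups as Higman's theorem does.
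\end{rem}

\end{document}
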